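\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{openprob}{Open Problem}
\theoremstyle{definition}
\newtheorem{algdef}{Algorithm}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Matching with Pandora Boxes Beyond One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Pandora's Matching Problem, the value of an edge is learned by paying to open a box at each of its endpoints, and an algorithm seeks a matching of large value net of inspection costs.
Bowers and Waggoner gave a $1/4$-approximation.
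They asked whether $1/2$ can be beaten, and whether the problem has an approximation scheme or is APX-hard.
Later work reached $0.474$ on general graphs and $0.478$ on bipartite graphs.

We answer both questions.
We first prove that the problem is APX-hard, even with one box per edge.
We then give an approximation scheme for stars and use it as a subroutine on arbitrary graphs.
For every fixed $\eps>0$, this yields a polynomial-time algorithm with ratio $(1+\ee^{-2})/2-\eps\approx0.567$ on general graphs and $1-1/\ee-\eps\approx0.632$ on bipartite graphs.
Values may be negative, and the two boxes on an edge may be arbitrarily correlated.
\end{abstract}

\section{Introduction}

We study how well an efficient algorithm can form matches when both parties to a match must pay to learn what it is worth.
A firm and a candidate, for instance, each spend time evaluating the other.
Either may go first, and a discouraging first evaluation saves the cost of the second.

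\paragraph{Pandora's Matching Problem.}
Bowers and Waggoner \cite{BW} model this by placing one of Weitzman's boxes \cite{Weitzman} at each end of every edge of a graph.
An algorithm opens boxes adaptively and outputs a matching of fully inspected edges.
Its \emph{welfare} is the expected value of the matching minus the expected costs.
The benchmark $\Opt$ is the welfare of the best algorithm with unlimited computation.
Their main theorem is a $1/4$-approximation.
One factor of two is lost by fixing in advance which box of each edge is opened first, and another by matching greedily.

\paragraph{The barrier.}
The best ratios we know of are $0.474$ on general graphs and $0.478$ on bipartite graphs, due to Chawla, Christou and Dang \cite{CCD}.
They round the \emph{ex ante} relaxation, in which the matching constraints hold only in expectation.
Sparse random graphs show that this relaxation cannot certify a ratio above about $0.544$ \cite{KS,DGM}.
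We use a stronger relaxation, in which the edges at each vertex must be handled by an actual adaptive algorithm.

\subsection{Results}

\paragraph{Hardness.}
Section \ref{sec:hard} resolves Open Problem 1 of \cite{BW}.
The proof needs only one box per edge, a case in which NP-hardness had been suspected \cite{BW,Singla}.

\begin{theorem*}
Pandora's Matching Problem is APX-hard, even on bipartite graphs of maximum degree four with nonnegative values and one nontrivial box per edge.
\end{theorem*}

\paragraph{Stars.}
Section \ref{sec:star} considers stars, where at most one edge can be claimed.
An optimal algorithm may leave many edges half inspected, and may choose how to inspect one edge according to what it saw on others.
We nevertheless reduce the problem, with small loss, to a game of constant size.

\begin{theorem*}
Pandora's Matching Problem on stars has a polynomial-time approximation scheme.
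\end{theorem*}

\paragraph{General graphs.}
Section \ref{sec:match} uses edge prices to compute a star algorithm for every vertex, so that the two ends of an edge claim it about equally often.
The vertices then run these algorithms in random order.

\begin{theorem*}[Main result]
For every fixed $\eps>0$, Pandora's Matching Problem has a randomized polynomial-time algorithm with ratio $(1+\ee^{-2})/2-\eps$.
On bipartite graphs the ratio is $1-1/\ee-\eps$.
Both guarantees allow negative values and arbitrary correlation within each edge.
\end{theorem*}

\subsection{Related Work}

\paragraph{Pandora's Box and its variants.}
Our indices and capped values come from \cite{KWW,BW}.
An edge is a small Markov decision process, and selection among general such processes is studied in \cite{CCHS,BLW,CCD}.
The ratios $0.474$ and $0.478$ hold in that generality and use the contention resolution schemes of MacRury, Ma and Grammel \cite{MMG}.
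For stars, \cite{CCD} gives $1-1/\ee$.

Approximation schemes are known for several problems in which each alternative is inspected at most once \cite{FLX,SS,FLL,BC,BHL}.
We borrow two ideas from them: grouping actions of small probability \cite{FLX,SS}, and discretizing values by the increments of an aggregate monotone function \cite{FLL}.
The additional difficulty here is that half-inspected edges stay in play.
There can be many of them, and their sunk costs can be far larger than $\Opt$.

\paragraph{Stochastic matching.}
With one box per edge, the problem reduces to query-commit matching \cite{GKS,CCD}.
Known ratios there, against a stronger omniscient benchmark, are $0.535$ on general graphs \cite{FTWWZ,MM} and $0.698$ on bipartite graphs \cite{PT}.
Thus our ratio against $\Opt$ is an improvement even for one box per edge on general graphs, but not on bipartite graphs.

Running a policy at each vertex, with unavailable edges simulated, appears in Gamlath, Kale and Svensson \cite{GKS}.
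The closest work to our Section \ref{sec:match} is by Derakhshan, Ghasemi and MacRury \cite{DGM}.
They obtain $1-1/\ee-\eps$ on bipartite graphs from an approximation scheme for stars, in a model where each edge is queried once and a success must be accepted.
Our bipartite result follows their outline, with the exponential attenuation of Lee and Singla \cite{LS}.
On general graphs, the schemes of \cite{FTWWZ,MM} let each vertex propose to \emph{earlier} vertices, and \cite{MM} obtains $(1+\ee^{-2})/2$ when there are no odd cycles.
We let vertices propose to \emph{later} vertices, which gives this constant on every graph.

Hardness of approximation is known for online stochastic matching \cite{PPSW,TY}.
In those models the algorithm does not control the order in which information arrives.

\section{Preliminaries}

\subsection{Model \& Notation}

An instance consists of a simple graph $G=(V,E)$ and, for each edge $e=\{i,j\}$, two boxes with costs $c_{ij},c_{ji}\ge0$.
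Opening box $(i,j)$ reveals a signal $s_{ij}$.
The pair $(s_{ij},s_{ji})$ has a known joint distribution, different edges are independent, and the value of $e$ is a known real function of the pair.
This is the \emph{correlated-within-edges} model of \cite{BW}.
Their basic model has independent real signals whose sum is the value.

An algorithm, or \emph{policy}, may \emph{claim} an edge only after opening both its boxes, and the claimed edges must form a matching.
The \emph{contribution} of an edge is the expected value claimed on it minus the expected cost paid on it.
To \emph{simulate} an edge is to answer a policy's requests about it from a private sample, paying nothing and never actually claiming it.

Distributions have finite support and are listed explicitly with rational data.
\emph{Efficient} means polynomial time in the input size once accuracy parameters are fixed.
We treat random draws as exact; polynomially many bits of precision make the resulting error negligible.

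\subsection{Pandora's Toolbox}

Following \cite{BW}, we view an edge as a choice between two \emph{baskets}, one for each order of inspection.
\emph{Starting} basket $a$ means opening its first box, at cost $c_a$.
This produces an \emph{inner box} $b=b(a)$, identified with the observed signal.
Opening $b$ costs $c_b$ and reveals the value $v_b$ of the edge.
From now on, ``box'' means inner box, except in Section \ref{sec:hard}.
A box that has been produced but not opened is \emph{held}.
At most one basket per edge is started, so we may imagine that the outcomes $(b(a),v_{b(a)})$ of all baskets are drawn independently in advance.

\begin{definition}[Indices and capped values \cite{KWW,BW}]
The index $\sigma_b$ is the least solution of $\E[(v_b-\sigma_b)^+]=c_b$, and $\kappa_b=\min(v_b,\sigma_b)$.
The index $\sigma_a$ is the least solution of $\E[(\kappa_{b(a)}-\sigma_a)^+]=c_a$, and $\kappa_a=\min(\kappa_{b(a)},\sigma_a)$.
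\end{definition}

A \emph{trial of $a$ at price $\theta$} starts $a$ if $\sigma_a>\theta$, then opens $b$ if $\sigma_b>\theta$, then claims if $v_b>\theta$.
A \emph{weak trial} uses $\ge$ throughout.

\begin{lemma}[\cite{KWW,BW}]\label{lem:trial}
A trial claims exactly when $\kappa_a>\theta$, and contributes $\E[\kappa_a\one\{\kappa_a>\theta\}]$.
The same holds for weak trials with $\ge$.
Under any policy, edge $e$ contributes at most $\Phi_e:=\max_a\E[\kappa_a^+]$, the maximum being over its baskets.
Moreover, $\Phi_e\le\Opt$.
\end{lemma}

\begin{proof}
For $\sigma>\theta$ we have $z\one\{z>\theta\}-(z-\sigma)^+=\min(z,\sigma)\one\{z>\theta\}$, and likewise with $\ge$.
Apply this to $b$ and then to $a$.
For the upper bound, a held box can yield at most $(\E[v_b^+]-c_b)^+=\E[\kappa_b^+]$.
So starting $a$ yields at most $\E[\kappa_{b(a)}^+]-c_a\le\E[\kappa_a^+]$.
A trial at price zero attains $\Phi_e$.
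\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We begin by ruling out an approximation scheme.
The construction uses edges that gain nothing alone but are profitable in pairs.
To discover a successful pair, an algorithm must pay to inspect one of its members, and so it faces a covering problem.

\begin{theorem}\label{thm:hard}
There is $\eps_0>0$ such that approximating $\Opt$ within a factor $1-\eps_0$ is NP-hard.
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient algorithm is a $(1-\eps_0)$-approximation.
This holds on bipartite graphs of maximum degree four with nonnegative values, where one box on each edge has zero cost and zero value.
\end{theorem}

\begin{proof}
Max-Cut is APX-hard on simple graphs of maximum degree three \cite{AK}.
Thus, for some rational $\beta\in(0,1)$, it is NP-hard to approximate the maximum cut $\mathrm{mc}(H)$ of such a graph $H$ within an additive $\beta n$.
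Here $H$ has $n$ vertices and $m$ edges.
Let $p=\beta/200$.

\textbf{Construction.}
For each vertex $u$ of $H$, create vertices $u_0,u_1$ joined by a \emph{sure} edge of value $1$ and cost $0$.
For each edge $uw$ of $H$, create two \emph{risky} edges $u_0w_1$ and $w_0u_1$.
A risky edge costs $p^2$ to inspect.
With probability $p$ it is \emph{good} and has value $2$; otherwise its value is $0$.

A \emph{pair at $u$} consists of a risky edge at $u_0$ and a risky edge at $u_1$.
These two edges are vertex-disjoint.
Counting pairs at different vertices separately, there are $\Pi=\sum_u\deg_H(u)^2\le9n$ pairs.
Suppose a matching has $k$ good edges, and these cover both copies of exactly $d$ vertices of $H$.
Then its value is at most
\begin{equation}\label{eq:double}
2k+\bigl(n-(2k-d)\bigr)=n+d,
\end{equation}
with equality if it consists of those good edges and all sure edges disjoint from them.

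A set $S$ of risky edges meets every pair exactly when, for each $u$, it contains all risky edges at $u_{s(u)}$ for some $s(u)\in\{0,1\}$.
Given $s$, the risky edges not forced into $S$ correspond one-to-one to the edges of $H$ cut by $s$.
So the smallest such set $S^*$ has size $2m-\mathrm{mc}(H)$.

\textbf{Upper bound.}
Let $S$ be the random set of risky edges that an algorithm inspects, and let $\mathrm{cov}(S)$ count the pairs that $S$ meets.
Whether $S$ meets a given pair is independent of the values of its two edges.
Hence both are inspected and good with probability at most $p^2\Pr[S\text{ meets the pair}]$.
By \eqref{eq:double}, the welfare is at most $n+p^2\E[\mathrm{cov}(S)-|S|]$.
Adding to $S$ an edge of a pair it misses does not decrease $\mathrm{cov}(S)-|S|$.
Therefore $\Opt\le n+p^2(\Pi-|S^*|)$.

\textbf{Lower bound.}
Inspect $S^*$, and then every edge that forms a pair with a good edge of $S^*$.
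The expected cost is at most $p^2(|S^*|+p\Pi)$.
Claim each good edge found that shares no vertex with another good edge found, and add all remaining sure edges.

At most eight other risky edges touch a given pair at $u$.
With probability at least $p^2(1-8p)$, both edges of the pair are good and none of those others is.
Both are then inspected and claimed.
These events are disjoint for different pairs at $u$, so $\E[d]\ge p^2(1-8p)\Pi$.
Therefore $\Opt\ge n+p^2(\Pi-|S^*|-9p\Pi)$.

Together the bounds give
\[
\mathrm{mc}(H)-81pn\ \le\ \frac{\Opt-n}{p^2}-\Pi+2m\ \le\ \mathrm{mc}(H).
\]
Let $\eps_0=\beta p^2/6$.
An estimate of $\Opt$ within $3\eps_0n$ determines $\mathrm{mc}(H)$ within $\beta n$.
Since $\Opt\le2n$, the first claim follows.
For the second, estimate the algorithm's welfare within $\eps_0n$ by running it on independent samples.
\end{proof}

\section{Pandora's Problem on a Star}\label{sec:star}

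In this section all edges share a vertex, so at most one can be claimed.

\begin{theorem}\label{thm:star}
For every $\eps>0$ there is an efficient $(1-\eps)$-approximation on stars.
\end{theorem}

\subsection{Bounding the Mass}

We first \emph{clean} the instance.
Replace every value by its positive part.
Replace each box with $\sigma_b\le0$ by an \emph{empty} box of zero cost and value, and delete each basket with $\sigma_a\le0$.
The removed actions cost at least what they can yield in expectation, so a policy can simulate them without loss.
Hence $\Opt$ is unchanged, and a policy for the clean instance can be run on the original one.
In a clean instance, define
\[
p_b=\Pr[v_b>0],\qquad p_a=\E[p_{b(a)}]=\Pr[\kappa_a>0],\qquad f_a=\E[\kappa_{b(a)}]-c_a=\E[\kappa_a].
\]
Call $\sum_ap_a$ the \emph{mass}, and let $F=\sum_af_a$.

If the mass is at most $K$, where $K\ge1$, then
\begin{equation}\label{eq:F}
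\Opt\ge F/(4K).
\end{equation}
To see this, visit the edges in order until one is claimed.
At each edge pick at most one basket, each with probability $1/(2K)$, and run a trial at price zero.
The probability of ever claiming is at most $1/2$, so every edge is reached with probability at least $1/2$.

\begin{lemma}\label{lem:mass}
It suffices to prove Theorem \ref{thm:star} for clean instances of mass at most $K$, for every constant $K$.
\end{lemma}

\begin{proof}
Let $K=\lceil(2/\eps)\ln(1/\eps)\rceil$, and let $\theta\ge0$ be least such that $\sum_a\Pr[\kappa_a>\theta]\le K$.
Subtract $\theta$ from all values and clean.
The result has mass at most $K$ and optimum at least $\Opt-\theta$.
Take a policy $\pi$ for it with welfare at least $(1-\eps)(\Opt-\theta)$.
If $\theta=0$, we are done.

Otherwise $\sum_a\Pr[\kappa_a\ge\theta]\ge K$.
Reserve each edge independently with probability $\eps$, and run $\pi$ with the reserved edges simulated.
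If nothing is actually claimed, run weak trials at price $\theta$ on the reserved edges until one claims.
For these, use the basket with the larger $\Pr[\kappa_a\ge\theta]$.
Overall, some edge is claimed with probability at least $1-\exp(-\eps K/2)\ge1-\eps$.

Measured in the shifted values, the first phase earns $1-\eps$ times the welfare of $\pi$, and the second earns a nonnegative amount by Lemma \ref{lem:trial}.
A claim earns a further $\theta$.
The total is at least $(1-\eps)^2\Opt$.
\end{proof}

From now on the instance is clean, has mass at most $K$, and is scaled so that $F=1$.
(If $F=0$, then $\Opt=0$.)

\subsection{The Penalty Game}

Values and costs can both be enormous compared with $\Opt$, so we cannot round them separately.
We instead rewrite the welfare as bounded gains minus nonnegative penalties.

At any moment, let $Z_e$ be $0$ if $e$ is unstarted, $\kappa_b$ if its box $b$ is held, and $v_b$ if $b$ has been opened.
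The number $Z_e$ never decreases, and it is hidden from the policy while $b$ is held.
An \emph{action} $\alpha$ is a start of a basket or an opening of a box.
When an action is taken on edge $e$, write $Y=\max_{e'\ne e}Z_{e'}$, with $Y=0$ if there is no other edge.

\begin{definition}
In the \emph{penalty game}, action $\alpha$ earns the \emph{reward} $f_\alpha-P_\alpha(Y)$.
The \emph{gain} $f_\alpha$ is $f_a$ for a start and $0$ for an opening.
The \emph{penalties} are
\[
P_a(y)=\E[\min(\kappa_{b(a)},y)],\qquad P_b(y)=\E[(\min(v_b,y)-\sigma_b)^+].
\]
The \emph{score} of a policy is its expected total reward.
\end{definition}

A held box is \emph{on top} if its index is at least every other held index and every revealed value.
Opening it has zero penalty, because $Y\le\sigma_b$.

\begin{lemma}\label{lem:game}
The welfare of a policy is at most its score.
Conversely, any policy can be extended efficiently to one whose welfare equals that score.
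\end{lemma}

\begin{proof}
A start raises $\max_eZ_e$ by $\kappa_b-\min(\kappa_b,Y)$.
An opening raises it by
\[
(v_b-\max(\sigma_b,Y))^+=(v_b-\sigma_b)^+-(\min(v_b,Y)-\sigma_b)^+.
\]
Given the history, the outcome of the action is independent of $Y$.
So in both cases the expected increase minus the cost is $f_\alpha-P_\alpha(Y)$.
The score therefore equals the expected final value of $\max_eZ_e$ minus the expected costs.
This bounds the welfare.

For the converse, keep opening a box on top while some held index exceeds the best revealed value (taken to be zero if there is none).
The score does not change.
At the end $\max_eZ_e$ is the best revealed value, which we claim if it is positive.
\end{proof}

\subsection{An Approximation Scheme}

Give actions the \emph{weights} $w_a=p_a+f_a$ and $w_b=p_b$.
Each $P_\alpha$ is continuous and nondecreasing, with $P_\alpha(y)\le w_\alpha y$.
The gains in any run total at most $1$, and $\E\sum_a(w_a+w_{b(a)})\le2K+1$.
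For $M\ge1$, the \emph{truncated game} $\G(M)$ uses the penalties $\min(P_\alpha,Mw_\alpha)$.

Truncation can hide very large penalties that occur with very small probability.
The next lemma shows that these can be avoided, essentially by opening a few boxes early.

\begin{lemma}\label{lem:trunc}
For all $K$ and $\delta>0$ there is a constant $\bar M$ such that any policy with score $s\ge0$ in $\G(\bar M)$ can be converted efficiently into a policy with score at least $s-\delta$ in the penalty game.
\end{lemma}

Once penalties are bounded, we can round probabilities and merge small boxes and small edges.

\begin{lemma}\label{lem:solve}
For all constants $K$, $M$ and $\delta>0$, there is an efficient policy whose score in $\G(M)$ is within $\delta$ of optimal.
\end{lemma}

These lemmas are proved in Appendices \ref{app:trunc} and \ref{app:solve}.

\begin{proof}[Proof of Theorem \ref{thm:star}]
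Apply Lemma \ref{lem:mass}, let $\delta=\eps/(8K)$, and take $\bar M$ from Lemma \ref{lem:trunc}.
By Lemma \ref{lem:game}, the optimal score in $\G(\bar M)$ is at least $\Opt$.
Lemma \ref{lem:solve} gives a score of at least $\Opt-\delta$, which is nonnegative by \eqref{eq:F}.
Lemmas \ref{lem:trunc} and \ref{lem:game} turn this into welfare at least $\Opt-2\delta\ge(1-\eps)\Opt$.
\end{proof}

\section{Approximation for Pandora's Matching Problem}\label{sec:match}

We return to arbitrary graphs.
Let $\rho=(1+\ee^{-2})/2$ in the general case and $\rho=1-1/\ee$ in the bipartite case.

A \emph{local policy} $\pi_i$ is a policy for the star of edges at vertex $i$.
For $e\ni i$, let $x_{ie}$ be the probability that $\pi_i$ claims $e$, and let $r_{ie}$ be the contribution of $e$ under $\pi_i$.
A \emph{fractional matching} is a vector $x\ge0$ with $\sum_{e\ni i}x_e\le1$ for all $i$.
Given local policies and a fractional matching, set
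\[
R=\sum_i\sum_{e\ni i}r_{ie},\qquad \Delta=\sum_i\sum_{e\ni i}(x_{ie}-x_e)^+.
\]
We first combine local policies with small $\Delta$ into one algorithm, and then show how to find them.

\subsection{Matching with Local Policies}

\begin{algdef}[Proposal Procedure]\label{alg:prop}
The input is local policies $\pi_i$, a fractional matching $x$, and numbers $h_{ie}\in[0,1]$.
Each vertex draws an independent uniform time $t_i\in[0,1]$.
In increasing order of time, vertex $i$ does the following.
\begin{itemize}
\item Make each edge $e\ni i$ \emph{live} for this turn independently with probability $\exp(-2x_et_i)$.
\item Call $e=\{i,j\}$ \emph{eligible} if it is live, $t_j>t_i$, and neither $i$ nor $j$ has received a proposal.
Make each eligible edge \emph{real} independently with probability $h_{ie}$.
\item Run $\pi_i$, simulating with fresh samples every edge that is not real.
\item If $\pi_i$ claims a live edge $\{i,j\}$, real or not, then $j$ receives a \emph{proposal}.
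If the edge is real, add it to the matching.
\end{itemize}
In the bipartite case, pick one side uniformly at random and give turns only to its vertices.
An edge is then live with probability $\exp(-x_et_i)$, and eligible if it is live and $j$ has received no proposal.
\end{algdef}

\begin{lemma}\label{lem:round}
Algorithm \ref{alg:prop} outputs a matching.
The probability $q_{ie}$ that $e$ is eligible in the turn of $i$ does not depend on $h$, and $q_{ie}\ge\rho/2-\Delta$.
The welfare is $\sum_i\sum_{e\ni i}q_{ie}h_{ie}r_{ie}$.
\end{lemma}

\begin{proof}
No edge at a vertex is eligible after that vertex has finished its turn or received a proposal.
So the output is a matching, and a real edge has never been inspected before.
Consequently, given the past and the coins of the current turn, the run of $\pi_i$ has its usual distribution whichever edges are real.
This proves the welfare formula.
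It also shows that the times and proposals of different vertices are independent, with laws that do not depend on $h$.

Fix $e=\{i,j\}$ and condition on $t_i=t<t_j$.
Write $x_{\{k,i\}}=0$ if $\{k,i\}$ is not an edge.
Suppose first that $\Delta=0$.
A vertex $k\ne i,j$ proposes to $i$ before time $t$ with probability at most
\[
\int_0^tx_{\{k,i\}}\exp(-2x_{\{k,i\}}s)\,ds=\frac{1-\exp(-2x_{\{k,i\}}t)}2.
\]
So it proposes to neither $i$ nor $j$ before time $t$ with probability at least
\begin{equation}\label{eq:amgm}
\frac{\exp(-2x_{\{k,i\}}t)+\exp(-2x_{\{k,j\}}t)}2\ \ge\ \exp\bigl(-(x_{\{k,i\}}+x_{\{k,j\}})t\bigr),
\end{equation}
by the inequality of arithmetic and geometric means.
The product over $k$ is at least $\exp(-2(1-x_e)t)$.
Edge $e$ is live with probability $\exp(-2x_et)$, so
\[
q_{ie}\ge\int_0^1(1-t)\ee^{-2t}\,dt=\frac{1+\ee^{-2}}4=\frac\rho2.
\]

In the bipartite case, suppose the side of $i$ is picked.
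Each other neighbor $k$ of $j$ makes no proposal to $j$ before time $t$ with probability at least $\exp(-x_{\{k,j\}}t)$.
Hence $q_{ie}\ge\frac12\int_0^1\ee^{-t}\,dt=\rho/2$.

For general $\Delta$, the factor for $k$ decreases by at most $\sum_{e'\ni k}(x_{ke'}-x_{e'})^+$.
All factors lie in $[0,1]$, so their product decreases by at most $\Delta$.
\end{proof}

\subsection{Main Positive Result}

To make the two ends of an edge agree, we charge one of them a price for claiming it and pay the same amount to the other.
Prices are updated by online gradient ascent \cite{Zinkevich}.

\begin{lemma}\label{lem:prices}
Fix $\eps>0$.
Given $B>0$ and $\gamma>0$ with $1/\gamma$ an integer, we can compute, in time polynomial in the input size and $1/\gamma$, random efficient local policies and a fractional matching such that
\[
\E[R-B\Delta]\ge2(1-\eps)\Opt-3B|E|\gamma.
\]
\end{lemma}

\begin{proof}
Write each edge as $e=\{i,j\}$ with $i<j$.
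We run $N=\gamma^{-2}$ rounds, starting with prices $\lambda^1=0$.
In round $k$, lower the value of $e$ by $\lambda_e^k$ in the star of $i$, and raise it by $\lambda_e^k$ in the star of $j$.
Let $\pi_i^k$ be the policy that Theorem \ref{thm:star} gives for the modified star of $i$.
Simulate each of these policies once, and set
\[
g_e^k=\one\{\pi_i^k\text{ claims }e\}-\one\{\pi_j^k\text{ claims }e\}.
\]
Let $\lambda_e^{k+1}$ be the point of $[-B,B]$ nearest to $\lambda_e^k+B\gamma g_e^k$.

The final policy $\pi_i$ runs $\pi_i^k$ for a uniformly random $k$.
Let $\hat x_{ie}$ be the fraction of rounds in which $i$ claimed $e$, and let $x_e=\min(\hat x_{ie},\hat x_{je})$.
This is a fractional matching.

Each vertex could run the optimal algorithm for $G$, simulating all edges outside its star.
For these local policies the prices cancel, and the welfares sum to $2\,\Opt$.
So the optima of the modified stars sum to at least $2\,\Opt$.
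If $R^k$ is the total welfare of the policies $\pi_i^k$ under the original values, then
\begin{equation}\label{eq:round-k}
R^k-\sum_e\lambda_e^k\E[g_e^k\mid\text{earlier rounds}]\ge2(1-\eps)\Opt.
\end{equation}

For any $\lambda\in[-B,B]$, the update satisfies
\[
(\lambda_e^{k+1}-\lambda)^2\le(\lambda_e^k-\lambda)^2+2B\gamma g_e^k(\lambda_e^k-\lambda)+B^2\gamma^2.
\]
Sum over $k$, taking $\lambda=\pm B$ with the sign of $\sum_kg_e^k$.
This gives $\frac1N\sum_k\lambda_e^kg_e^k\ge B|\hat x_{ie}-\hat x_{je}|-B\gamma$.
Averaging \eqref{eq:round-k} over the rounds now yields
\[
\E[R]\ge2(1-\eps)\Opt+B\E\sum_e|\hat x_{ie}-\hat x_{je}|-B|E|\gamma.
\]
Finally, $\Delta\le\sum_e|\hat x_{ie}-\hat x_{je}|+\sum_i\sum_{e\ni i}|x_{ie}-\hat x_{ie}|$.
Each $x_{ie}-\hat x_{ie}$ is an average of $N$ martingale differences bounded by $1$, so its expected absolute value is at most $\gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
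For every $\eps>0$, Pandora's Matching Problem has an efficient randomized $(\rho-\eps)$-approximation in the correlated-within-edges model.
\end{theorem}

\begin{proof}
Let $\Phi=\sum_e\Phi_e\le|E|\,\Opt$.
If $\Phi=0$, do nothing.
Otherwise apply Lemma \ref{lem:prices} with $B=8\Phi$ and $1/\gamma=\lceil28|E|^2/\eps\rceil$.

Some contributions $r_{ie}$ may be negative, so we use $h$ to make all edges real with nearly the same probability.
Simulate Algorithm \ref{alg:prop} $\gamma^{-2}$ times to get estimates with $\E|\hat q_{ie}-q_{ie}|\le\gamma/2$.
Then run it on the actual instance with $h_{ie}=\min\{1,\rho/(2\hat q_{ie})\}$, read as $1$ if $\hat q_{ie}=0$.
Since $\hat q_{ie}h_{ie}=\min(\hat q_{ie},\rho/2)$, we have $|q_{ie}h_{ie}-\min(q_{ie},\rho/2)|\le2|\hat q_{ie}-q_{ie}|$.
Thus, given the local policies and $x$, Lemma \ref{lem:round} shows
\[
\rho/2-\Delta-\gamma\ \le\ \E[q_{ie}h_{ie}]\ \le\ \rho/2+\gamma.
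\]
By Lemma \ref{lem:trial}, $\sum_i\sum_{e\ni i}r_{ie}^+\le2\Phi$.
The conditional welfare is therefore at least
\[
(\rho/2+\gamma)R-2\Phi(\Delta+2\gamma)\ \ge\ (\rho/2+\gamma)(R-B\Delta)-4\Phi\gamma,
\]
using $\rho\ge1/2$.
By Lemma \ref{lem:prices}, its expectation is at least
$\rho(1-\eps)\Opt-28|E|\Phi\gamma\ge(\rho-2\eps)\Opt$.
Rescale $\eps$.
\end{proof}

\section{Discussion}

\paragraph{Summary.}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the approximation threshold of Pandora's Matching Problem lies strictly between $1/2$ and $1$.
In our algorithm, choosing the order of inspection costs only $\eps$.
The rest of the loss comes from conflicts between vertices.

\subsection{Future Directions}

We have not determined the threshold, and the upper bound of Theorem \ref{thm:hard} is very close to $1$.
A first step would be to close the gap between our two algorithmic bounds.

\begin{openprob}
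Is there an efficient $(1-1/\ee)$-approximation on general graphs?
\end{openprob}

Our running time has the form $g(\eps)$ times a fixed polynomial, but $g$ is enormous.
The algorithm is also randomized and chooses orders of inspection adaptively.
It would be useful to know whether a simple algorithm that fixes these orders in advance, as in \cite{BW}, can beat $1/2$.

\appendix

\section{Removing the Truncation: Proof of Lemma \ref{lem:trunc}}\label{app:trunc}

Take a small $\eta\in(0,1/4)$, let $W=(2K+1)/\eta$, and take an integer $J$ that is large in terms of $\eta$ and $K$.
Set $\bar M=2^{2J}$.
Let $\pi$ have score $s\ge0$ in $\G(\bar M)$.
Its expected total penalty is then at most $1$.

Draw $M$ uniformly from $\{2^{J+1},\dots,2^{2J}\}$, and define
\[
\tau_\alpha=\sup\{y:P_\alpha(y)\le Mw_\alpha\}\in[M,\infty].
\]
Thus the truncation in $\G(M)$ matters exactly when $Y>\tau_\alpha$.
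Note that $\tau_b\ge\sigma_b$.
The probability of $Y>\tau_\alpha$ given the history is easy to compute from the revealed values and the held boxes.

\subsection{Dropping Unsafe Actions}

Let $t=\E\sum_\alpha w_\alpha\one\{Y>\tau_\alpha\}$, summed over the actions of $\pi$; this is a function of $M$.
Summing a geometric series gives
\[
\sum_{k=J+1}^{2J}2^kw_\alpha\one\{P_\alpha(Y)>2^kw_\alpha\}\le2\min(P_\alpha(Y),\bar Mw_\alpha).
\]
Hence $\E_M[Mt]\le2/J$.

Fix $M$.
Call an action \emph{unsafe} if $\Pr[Y>\tau_\alpha\mid\text{history}]>\eta$.
The unsafe actions of $\pi$ have expected total weight at most $t/\eta$.
Let $\pi'$ follow $\pi$ with three changes, judging safety by the history reported to $\pi$.
\begin{itemize}
\item An unsafe start, and any later action on that edge, is simulated.
\item An unsafe opening of an actual box is omitted, and $\pi$ is told that the value is zero.
\item The policy stops before any request that would bring the total weight of requests above $W$, or that of unsafe requests above $\eta$.
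\end{itemize}
The boxes whose openings were omitted have total weight at most $\eta$.
So at every action that $\pi'$ actually takes,
\begin{equation}\label{eq:safe}
\Pr[Y>\tau_\alpha\mid\text{history of }\pi']\le2\eta.
\end{equation}

Let $s'$ be the score of $\pi'$ in $\G(M)$.
Couple $\pi$ and $\pi'$ by using the same outcomes, including for the simulated edges.
With probability at most $t/\eta$, some unsafe opening of $\pi$ reveals a positive value.
In that case $\pi'$ earns at most $MW+1$ less than $\pi$.

Otherwise the two runs make the same requests until $\pi'$ stops, and $Y$ is never larger for $\pi'$.
So $\pi'$ loses only the gains of unsafe starts, at most $t/\eta$ in expectation, and at most $1$ if it stops early.
By Markov's inequality, that stop has probability at most $\eta+t/\eta^2$.
Altogether $s'\ge s-\eta-(W+3)Mt/\eta^2$, and so
\begin{equation}\label{eq:sprime}
\E_M[s']\ge s-\eta-\frac{2(W+3)}{J\eta^2}.
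\end{equation}

\subsection{Two Large Values Are Unlikely}

Let $D$ be the event that two edges have $Z_e>M$ at the end of the run of $\pi'$.
Consider
\[
C=\sum_e\min(Z_e,M)-\max_e\min(Z_e,M).
\]
An action on $e$ increases $C$ by the increase in $\min(Z_e,Y,M)$.
Given the history and $Y$, this has expectation $P_\alpha(\min(Y,M))\le\min(P_\alpha(Y),Mw_\alpha)$.
So the final value of $C$ has expectation at most the expected total penalty of $\pi'$, which is at most $1-s'$.
Since $C\ge M$ on $D$,
\begin{equation}\label{eq:D}
\Pr[D]\le(1-s')/M.
\end{equation}

\subsection{Opening Boxes Early}

Our policy for the penalty game follows $\pi'$.
Before each action $\alpha$, it opens all boxes it holds with index above $\tau_\alpha$, in decreasing order of index.
It stores their values until $\pi'$ asks for them.
As soon as any opening reveals a value $v>M$, say in box $b^*$, it abandons $\pi'$ and enters a \emph{final phase}.
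\begin{enumerate}
\item[(i)] Open the held boxes of index above $v$, in decreasing order of index.
\item[(ii)] For each edge in the set $U$ of unstarted edges, take its basket that maximizes $f_a-P_a(v)$.
If this quantity is positive, start the basket, and open its box if $\sigma_b>v$.
\end{enumerate}
The final phase ends at once if a value above $v$ is revealed.
Let $\Lambda=\sum_{e\in U}\max_a(f_a-P_a(v))^+\le1$, where $a$ ranges over the baskets of $e$.
Set $\Lambda=0$ if the final phase is never entered.
We compare our policy with the complete run of $\pi'$ on the same outcomes.

\paragraph{Before the final phase.}
Early openings are of boxes on top, so they have zero penalty.
Unless one triggers the final phase, it reveals $v_b\le M<\sigma_b$ and leaves $Z_e$ unchanged.
When we perform an action $\alpha$ of $\pi'$, we therefore have the same $Y$ as $\pi'$, and $Y\le\tau_\alpha$.
The true and truncated penalties then agree.
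So up to the final phase we earn at least as much as $\pi'$.

\paragraph{Our reward in the final phase.}
All openings are of boxes on top, and all starts have $Y=v$.
If the phase ends during (i), then in the run of $\pi'$ both the edge of $b^*$ and another edge have $Z_e>M$, so $D$ occurs.
A basket started in (ii) satisfies $f_a>P_a(v)\ge v\Pr[\kappa_{b(a)}>v]$.
Hence (ii) is cut short with probability at most $\sum_af_a/v\le1/M$.
Our expected reward in the final phase is thus at least $\E[\Lambda]-\Pr[D]-1/M$.

\paragraph{The remaining reward of $\pi'$.}
Only starts can have positive reward, and the remaining starts of $\pi'$ are on distinct edges of $U$.
A start with $Y\ge v$ earns at most $(f_a-P_a(v))^+$, because $Mw_a\ge f_a$.
Such starts earn at most $\Lambda$ in total.
A start can have $Y<v$ only if $\pi'$ still holds $b^*$ and $v>\sigma_{b^*}$.

To bound those starts, \emph{mark} a box $b$ once $\pi'$ requests an action $\alpha$ while holding $b$ with $\sigma_b>\tau_\alpha$.
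Every box we open early is marked, and marks depend only on the history of $\pi'$.
The marking action is on another edge, since $\tau_b\ge\sigma_b$.
So \eqref{eq:safe} gives $\Pr[v_b>\sigma_b]\le2\eta$ for each marked box.

Let $Q$ be the sum of $\Pr[v_b>\sigma_b]$ over the marked boxes that $\pi'$ currently holds.
Given its history, one of them has $v_b>\sigma_b$ with probability at most $Q$.
If $Q>8\eta$, these boxes can be split into two groups whose probabilities each sum to at least $3\eta$.
Independently, each group contains a box with $\kappa_b=\sigma_b>M$ with probability at least $1-\ee^{-3\eta}\ge2\eta$.
Then $D$ has conditional probability at least $4\eta^2$.
Considering the first such time shows that $Q$ ever exceeds $8\eta$ with probability at most $\Pr[D]/(4\eta^2)$.
Gains total at most $1$, so the remaining reward of $\pi'$ has expectation at most $\E[\Lambda]+8\eta+\Pr[D]/(4\eta^2)$.

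\paragraph{Conclusion.}
Combining these bounds with \eqref{eq:D}, our score for the given $M$ is at least
\[
s'-8\eta-2^{-J}\left(1+\frac{1-s'}{\eta^2}\right).
\]
This is affine and increasing in $s'$.
By \eqref{eq:sprime}, its average over $M$ is at least $s-10\eta$ when $J$ is large enough.
Take $\eta\le\delta/10$.\qed

\section{Solving the Truncated Game: Proof of Lemma \ref{lem:solve}}\label{app:solve}

Say that a new game \emph{replaces} an old one with error $\xi$ if two conditions hold.
First, the new optimal score is at least the old one minus $\xi$.
Second, every policy for the new game converts efficiently into one for the old game, losing at most $\xi$.

We make five replacements.
Each has its own small parameter, chosen after the earlier ones so that its error is at most $\delta/10$.
In each step, $O(\cdot)$ hides constants that depend on $K$, $M$ and the earlier parameters only.

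\paragraph{Step 1: finitely many levels.}
Write $\tilde P_\alpha$ for the truncated penalties, and let
\[
\Gamma(y)=\sum_a\bigl(\tilde P_a(y)+\E[\tilde P_{b(a)}(y)]\bigr).
\]
This function is continuous, piecewise linear and nondecreasing, with $\Gamma(0)=0$ and $\Gamma\le M(2K+1)$.
For each integer $\ell\ge0$ for which it exists, take the least $y\ge0$ with $\Gamma(y)=\ell\delta_1$ as a \emph{level}.
Let $\underline y$ be $y$ rounded down to a level, so that $\Gamma(y)-\Gamma(\underline y)\le\delta_1$.
The new game charges $\tilde P_\alpha(\underline Y)$.

No score decreases.
To bound the increase, note that a positive $Y$ equals $\kappa_{b(a')}$ or $v_{b(a')}$ for a basket $a'$ of another edge.
Fix $a'$ and let $X$ be one of these two numbers.
Sum $\tilde P_\alpha(X)-\tilde P_\alpha(\underline X)$ over all baskets $a$ of the other edges and their boxes $b(a)$.
By independence, the sum has expectation at most $\E[\Gamma(X)-\Gamma(\underline X)]\le\delta_1p_{a'}$.
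So the error is at most $2K\delta_1$.

\medskip
From here on, a box is described by its weight, its penalty at each level, and the law of a hidden \emph{pair} of levels, initially $(\underline{\kappa_b},\underline{v_b})$.
The number $Z_e$ is the first coordinate while the box is held, and the second once it is opened.
Opening reveals the pair.
Any further information, such as the exact value or the name of a box, can be sampled by the policy from its conditional law, so it does not affect the optimum.

All the games below have these properties.
A pair is nonzero with probability at most $w_b\le1$.
Gains are at most $w_a$, and $\E[w_{b(a)}]\le w_a$.
Penalties are nondecreasing and lie in $[0,Mw_\alpha]$.
The total weight $\Omega=\sum_a(w_a+w_{b(a)})$ has mean $O(1)$, and hence $\E[\Omega^2]=O(1)$ by independence.
The rewards of a run total at most $M\Omega$ in absolute value.
By the Cauchy--Schwarz inequality,
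\begin{equation}\label{eq:cs}
\text{an event of probability $\xi$ affects a score by $O(\sqrt\xi)$.}
\end{equation}
We convert policies by coupling outcomes.
On seeing an actual outcome, we sample the other game's outcome from the coupling and report it.
If they disagree, we declare \emph{failure} and stop.

\paragraph{Step 2: finitely many types of box.}
For a box of positive weight, list the probability of each nonzero pair and the penalty at each level.
Divide the list by $w_b$ and call the result the \emph{type}.
Its entries lie in $[0,M]$.
Round them down to multiples of $\delta_2$, keeping the weight.
Penalties change by at most $\delta_2w_b$.
The hidden pairs can be coupled so that all agree except with probability $O(\delta_2)$.
By \eqref{eq:cs}, the error is $O(\sqrt{\delta_2})$.
The number of types is now constant.

\paragraph{Step 3: no small boxes.}
Let $1/\nu$ be a large integer.
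Round each box weight that is at least $\nu^2$ down to a multiple of $\nu^3$, keeping the type.
As in Step 2, this has error $O(\sqrt\nu)$.
Call the other nonempty boxes \emph{small}.
In the new game, a small box of weight $w$ is replaced at the moment it is produced.
With probability $w/\nu$ it becomes an \emph{inflated} box of the same type and weight $\nu$; otherwise it becomes empty.

The optimum does not decrease.
Indeed, a player can run an old policy while hiding these coins from it.
The hidden pairs have their old laws.
When a box is opened, its coin is independent of the policy's history and of $Y$, so the expected penalty is unchanged.

Conversely, we run a new policy in the old game as follows.
Starts, and openings of boxes that are not small, are performed as requested.
When a small box of weight $w$ is produced, we put it in a queue for its type.
We report an inflated box with probability $w/\nu$, and an empty box otherwise.

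When asked to open an inflated box, we take from the queue of its type the longest prefix of total weight $\bar w\le\nu$, and open this \emph{batch}.
For each nonzero pair with type entry $z$, the batch contains that pair and no other nonzero pair with probability $\bar wz+O(\nu^2)$.
It contains two nonzero pairs with probability $O(\nu^2)$.
So we can report a pair with exactly the inflated law, failing with probability at most $\nu-\bar w+O(\nu^2)$.

We now show that the queues track the inflated boxes.
In the rest of this step, $\Omega$ is the sum of the total weights in the two games.
For one type, let $A$ be the weight of small boxes produced so far, and $A'$ the weight of inflated boxes reported.
Then $A-A'$ is a martingale, and a box of weight $w$ adds variance at most $\nu w$.
Let $\zeta$ be the maximum of $|A-A'|$ over all times and types.
Doob's inequality gives $\E[\zeta^2]=O(\nu)$.

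After $k$ batches of one type, define the \emph{deficit} as $k\nu$ minus the weight of that type actually opened.
If a batch leaves the queue empty, the deficit is $k\nu-A\le A'-A\le\zeta$.
Otherwise the batch increases the deficit by less than $\nu^2$.
So the deficit never exceeds $\zeta+k\nu^2\le\zeta+\nu\Omega$.
This has two consequences.

First, the total failure probability is $O(\E[\zeta+\nu\Omega])=O(\sqrt\nu)$.

Second, for each type, the queued weight and the held inflated weight differ by at most $2\zeta+\nu\Omega$.
Before a failure, the two games have the same largest revealed level and the same held boxes apart from these.
For numbers $z_r\in[0,\nu]$, we have $|\prod_r(1-z_r)-\exp(-\sum_rz_r)|\le\nu\sum_rz_r$.
Apply this in each game to the probability that no small or inflated held box exceeds a given level.
It follows that the conditional laws of $Y$ in the two games differ by $O(\zeta+\nu\Omega+\nu)$ in total variation.
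The last term accounts for the inflated box being opened and for the boxes of its batch.
A batch has weight at most $\nu$, so the extra expected penalty over all actions is
$O(\E[\Omega(\zeta+\nu\Omega+\nu)])=O(\sqrt\nu)$.
Gains agree until a failure.
With \eqref{eq:cs}, the error of this step is $O(\nu^{1/4})$.

\paragraph{Step 4: finitely many classes of edge.}
A nonempty box now has one of constantly many \emph{kinds}, meaning a type and a weight, and its weight is at least $\nu^2$.
Let $w_e$ be the total weight of the baskets of $e$; edges with no basket are discarded.
For each basket of $e$, list its gain, its penalty at each level, and its probability of producing each kind.
A basket produces a nonempty box with probability at most $w_e/\nu^2$, so every entry is $O(w_e)$.

Divide the list by $w_e$ and round the entries down to multiples of $\delta_4$.
Call the result the \emph{class} of $e$, and replace the list by $w_e$ times the class.
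Gains and penalties change by at most $\delta_4w_e$.
The produced boxes can be coupled so that all agree except with probability $O(\delta_4)$.
The error is $O(\sqrt{\delta_4})$, and the number of classes is constant.

\paragraph{Step 5: no small edges.}
Let $\mu\le\nu^2$ be small, and call an edge \emph{small} if $w_e<\mu^2$.
If the small edges of a class have total weight $S$, replace them by $\lfloor S/\mu\rfloor$ edges of that class, each of weight $\mu$.

To compare optima, consider a random game.
Independently, each small edge is given weight $\mu$ with probability $w_e/\mu$ and is deleted otherwise.
A player who hides these coins can run any old policy with the same expected score, reporting an empty box for a deleted edge.
So the expected optimum of the random game is at least the old optimum.

In a given class, the number of surviving small edges has mean $S/\mu$ and variance at most $S/\mu$.
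Adding an edge cannot lower the optimum.
Deleting an edge of weight $\mu$ lowers it by at most $\mu$, because the edge can be simulated and penalties are nondecreasing.
Correcting the number to $\lfloor S/\mu\rfloor$ therefore loses at most $\sqrt{\mu S}+\mu$ in expectation.
Over all classes the loss is $O(\sqrt\mu)$.

Conversely, greedily form $\lfloor S/\mu\rfloor$ disjoint groups of small edges of the class, each of total weight in $(\mu-\mu^2,\mu]$.
Assign one group to each new edge.
When asked to start a basket of a new edge, start the corresponding basket on every edge of its group.
As in Step 3, the boxes produced can be coupled with the one reported, now failing with probability $O(\mu^2)$.
The gain is smaller by at most $\mu^2$.
The expected penalty is larger by $O(\mu^2)$ at most, since $Y$ changes within the group with probability $O(\mu)$.
There are $O(1/\mu)$ groups, so by \eqref{eq:cs} the error is $O(\sqrt\mu)$.

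\paragraph{The final game.}
The numbers of edges, kinds and levels are now bounded in terms of $K$, $M$ and $\delta$.
A state records, for each edge, whether it is unstarted, the kind of box it holds, or the pair it revealed.
There are constantly many states, so backward induction finds an optimal policy efficiently.
Converting it back through the five replacements gives a score within $\delta$ of the optimum of $\G(M)$.\qed

\end{document}
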